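# Optimal Limit on Free Carrier Mobility in Single Crystal Field Effect Transistors

Claude

*Autonomous unpublished manuscript*

We derive the best possible lower limit on the free carrier mobility, $\mu$, that follows from one transfer curve of a trap-limited field effect transistor (FET). The limit holds for arbitrary spectra of interface and bulk traps and includes band bending and measurement errors. It requires no activation energy, band density of states or threshold voltage. Every mobility above the limit fits the data, and no mobility below it does. For finite trap densities and $n$ exact data points, the limit converges to $\mu$ with error $O(1/n)$. For an exponential band tail we find the sharp order of its dependence on experimental precision. The activation energy estimate that gave 75 cm²/Vs for pentacene is not a lower limit, since the same measured numbers are reproduced with $\mu=5$ cm²/Vs.

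In an organic FET, much of the charge induced by the gate is held in traps. The measured effective mobility, $\mu_{eff}$, therefore mixes a property of the crystal, $\mu$, with a property of the sample, the fraction of carriers that are free. The two can be separated with an additional probe such as the Hall effect [1], but for most devices only the current and the voltages are recorded. It is then important to know exactly what these quantities imply about $\mu$.

Pentacene shows the difficulty well. Butko, Chi, Lang and Ramirez [2] measured $\mu_{eff}=0.30$ cm²/Vs and an activation energy $E_a=0.143$ eV on a single crystal. They argued that the free fraction is at most about $\exp(-E_a/k_BT)$, which gives $\mu\approx75$ cm²/Vs or more. So *et al.* [3] later corrected for the temperature shift of the Fermi level, assuming an effective mass and a power law for $\mu(T)$. Other methods fix the band density of states [4] or fit a chosen trap distribution [5,6]. Kalb and Batlogg [7] applied several methods to one pentacene thin film FET and obtained 0.2, 0.3, 0.7 and 17 cm²/Vs from the same data. To our knowledge, the only limit free of such inputs has been the elementary one: $\mu$ is at least the transconductance mobility $\mu_{FE}$.

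In this work we replace that inequality by the optimal one. Three ingredients are borrowed: the first integral of the Poisson equation used in field effect spectroscopy [8], Sips's observation that a sum of Langmuir occupations is a Stieltjes transform [9], and the duality method for moment problems [10], which has also been used to bound the structure of composites [11]. The new step is to show that the Stieltjes form survives band bending, and the elimination of the unknown Fermi level, when the *square* of the conductance is the variable.

We use the standard equilibrium trapping model at one temperature. Let $z(x)=\exp[(E_V(x)-E_F)/k_BT]$ at depth $x$, and let $z$ denote its surface value. Free holes have density $N_Sz$ per unit area in a surface sheet and $N_Vz(x)$ per unit volume in a thick crystal below it. They have a common mobility $\mu$, independent of density. A trap of depth $E_t$ is immobile and has occupation $z(x)/(z(x)+a)$, where $a=\exp(-E_t/k_BT)$.

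Interface traps have distribution $g_s(da)$ per unit area. Bulk traps have distribution $g_b(da)$ per unit volume, uniform in depth. These are arbitrary positive measures for which $\int g_s(da)/(1+a)$ and $\int\ln(1+1/a)\,g_b(da)$ are finite. The bulk is insulating, so $z(x)$ and the field vanish far from the gate. The case $N_S=0$ is the continuum model of Refs. [7,8], and the case $N_V=0$, $g_b=0$ is the sheet model of Refs. [2,3,5]. We do not assume that the geometry or any of these parameters is known.

Put $\lambda=e^2/\epsilon k_BT$, where $\epsilon$ is the permittivity. The Poisson equation states that $d^2\ln z(x)/dx^2$ equals $\lambda$ times the total hole density. One integration gives $dx=-S(z)\,dz/z$, with

$$S(z)=[2\lambda P(z)]^{-1/2},\qquad P(z)=N_Vz+\int\ln(1+z/a)\,g_b(da). \tag{1}$$

The numbers of free and trapped holes per unit area are then

$$p_f=N_Sz+N_V\int_0^zS(\zeta)\,d\zeta, \tag{2}$$

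$$p_t=\int\frac{z\,g_s(da)}{z+a}+\int g_b(da)\int_0^z\frac{S(\zeta)\,d\zeta}{\zeta+a}. \tag{3}$$

The sheet conductance is $\sigma=e\mu p_f$ and the induced charge is $Q=e(p_f+p_t)$.

Our first result describes all curves that this model can produce. *For every device there is a positive measure $\rho$ on $t>0$, with $\int\rho(dt)/(1+t)<\infty$, such that*

$$Q(\sigma)=\frac{\sigma}{\mu}+Q_t(\sigma),\qquad Q_t(\sigma)=\int\frac{\sigma^2}{\sigma^2+t}\,\rho(dt). \tag{4}$$

*Conversely, every function of this form is the curve of a device with mobility $\mu$ and interface traps only.*

The proof uses two standard representations [12]. Let $F(w)$ be non-negative for $w>0$ and analytic in the plane cut along the negative axis.

(i) If $\mathrm{Im}\,F\ge0$ in the upper half plane, then $F=F(0^+)+bw+\int w(w+t)^{-1}\rho(dt)$, with $b\ge0$ and $\rho$ as above.

(ii) If $\mathrm{Im}\,F\le0$ there, then $F=F(\infty)+\int m(du)/(w+u)$, with $m$ a positive measure on $u\ge0$.

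In the sheet model $z\propto\sqrt{\sigma^2}$, and Eq. (4) follows at once from Eq. (3) and (i). We therefore take $N_V>0$.

For $\mathrm{Im}\,z>0$ every term of $P$ has a positive imaginary part, so $-\pi/2<\arg S<0$. Hence $S=\int m(du)/(z+u)$ by (ii). There is no mass at $u=0$, because $zS\to0$ as $z\to0$. Now

$$\int_0^z\frac{d\zeta}{(\zeta+a)(\zeta+u)}=\frac1{u-a}\int_a^u\frac{z}{z+s}\,\frac{ds}{s}, \tag{5}$$

with the obvious limit at $u=a$. Inserting this in Eq. (3) gives $p_t=\int z(z+s)^{-1}G(ds)$ with a positive measure $G$. It is finite for $z>0$, since the bulk term is at most $\int_0^zSP'\,d\zeta=(2P/\lambda)^{1/2}$. Thus $p_t$ is analytic in the cut plane, $\mathrm{Im}\,p_t\ge0$ for $\mathrm{Im}\,z>0$, and $p_t=o(z)$ as $z\to+\infty$.

Next we invert Eq. (2). The derivative $p_f'=N_S+N_VS$ has a positive real part. Integrating it along the segment between two points shows that $p_f$ is one-to-one on the upper half plane. On the positive axis $P$ grows at most linearly, so $p_f$ increases from zero to infinity and $z=O(p_f^2)$ at large $z$.

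Take any $p_0>0$ and solve $dz/dy=i/p_f'(z)$, starting from the real point where $p_f=p_0$. Along the solution $p_f=p_0+iy$, and $\mathrm{Im}\,z$ increases strictly. The solution cannot escape to infinity at finite $y$. To see this, let $\vartheta=\arg z$ and use $|a+\tau z|\ge(a+\tau|z|)\cos(\vartheta/2)$ in $\ln(1+z/a)=\int_0^1z\,d\tau/(a+\tau z)$. This gives

$$|P(z)|\le\frac{P(|z|)}{\cos(\vartheta/2)}\le\frac{2|z|P(|z|)}{\mathrm{Im}\,z}.$$

Therefore $|1/p_f'|\le1/|N_VS|$ grows at most linearly in $|z|$ once $\mathrm{Im}\,z$ is bounded away from zero.

It follows that every $p_f$ in the first quadrant comes from exactly one $z$ in the upper half plane. The inverse function is analytic there and continues by reflection across the positive axis. Since $\sigma\propto p_f$, $z$ is an analytic function of $w=\sigma^2$ in the cut plane and maps the upper half plane into itself. So $Q_t=ep_t(z(w))$ satisfies (i). It vanishes at $w=0$ and is $o(w)$ at infinity, which proves Eq. (4).

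For the converse, take $N_S=0$ and $g_b=0$. Equation (2) becomes $\sigma^2=2\epsilon k_BT\mu^2N_Vz$. An interface trap with $a=t/(2\epsilon k_BT\mu^2N_V)$ then has occupation $\sigma^2/(\sigma^2+t)$, and any $\rho$ can be built from such traps. One consequence is that $Q(\sigma)$ at a single temperature can never establish that bulk traps are present.

We now turn to the mobility. Suppose the charge is measured at $n\ge2$ conductances $0<\sigma_1<\dots<\sigma_n$. The values $Q_i$ have errors of at most $\delta_i$ and a common unknown offset, which absorbs the threshold voltage. Call a nonzero set of real weights $c_i$ *admissible* if

$$\sum_ic_i=0\qquad\text{and}\qquad h(t)\equiv\sum_i\frac{c_i\sigma_i^2}{\sigma_i^2+t}\ge0\quad\text{for all }t>0. \tag{6}$$

Since $\sigma=\pi^{-1}\int_0^\infty\sigma^2(\sigma^2+t)^{-1}t^{-1/2}dt$, admissible weights satisfy

$$\sum_ic_i\sigma_i=\frac1\pi\int_0^\infty h(t)\,t^{-1/2}\,dt>0. \tag{7}$$

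Our main result is the following. *Define*

$$D=\inf_{c\ \mathrm{admissible}}\ \frac{\sum_ic_iQ_i+\sum_i|c_i|\delta_i}{\sum_ic_i\sigma_i}. \tag{8}$$

*Every device that fits the data has $1/\mu\le D$. If $D>0$, every mobility larger than $1/D$ is that of a device which fits the data and has finitely many trap levels.*

For the first statement, Eq. (4) gives

$$\sum_ic_iQ(\sigma_i)=\frac1\mu\sum_ic_i\sigma_i+\int h\,d\rho. \tag{9}$$

The last term is non-negative. The offset cancels, and the errors change the left side by at most $\sum|c_i|\delta_i$.

For the second statement, take $\mu>1/D$ and consider two convex sets in $\mathbb R^n$. One is the box of vectors within $\pm\delta_i$ of $Q_i-\sigma_i/\mu$. The other is the cone of finite non-negative combinations of $\pm(1,\dots,1)$ and the vectors with components $\sigma_i^2/(\sigma_i^2+t)$, $t>0$. If they were disjoint, some nonzero linear form $c$ would be non-negative on the cone and non-positive on the box. The first property makes $c$ admissible, and the second gives $D\le1/\mu$, a contradiction. The sets therefore intersect, and the converse part of Eq. (4) supplies the device.

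Thus $1/D$ cannot be improved without further information, and finitely many points give no upper limit on $\mu$. A value $D\le0$ would refute the trapping model itself.

In practice one records the gate voltage, for which $-CV_g=Q+(Ck_BT/e)\ln z+\text{const}$, with $C$ the gate capacitance per unit area. The lower limit remains exactly valid with $-CV_g$ in place of $Q$. Indeed, $\sum c_iF(\sigma_i^2)\ge0$ for any $F$ of type (i), because $\sum c_i\sigma_i^2=\lim_{t\to\infty}th(t)\ge0$. The function $z(w)^\gamma$ is of type (i) for $0<\gamma<1$, and $(z^\gamma-1)/\gamma\to\ln z$ as $\gamma\to0$. The optimality statement applies to charge data, or to voltage data when the small surface potential term is neglected.

The admissible weights can be written down explicitly. By partial fractions, Eq. (6) is equivalent to

$$h(t)=\frac{t\,q(t)}{\prod_i(t+\sigma_i^2)},\qquad c_i=-\frac{q(-\sigma_i^2)}{\prod_{j\ne i}(\sigma_j^2-\sigma_i^2)}, \tag{10}$$

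where $q$ is a nonzero polynomial of degree at most $n-2$ that is non-negative for $t\ge0$. Any such polynomial is a sum of squares plus $t$ times a sum of squares [10]. Let $m_j[f]=\sum c_if_i$ for $q=t^j$. For exact data, $D$ is therefore the lowest generalized eigenvalue of the Hankel matrix $m_{j+l+\nu}[Q]$ relative to $m_{j+l+\nu}[\sigma]$, minimized over $\nu=0,1$, with $0\le j,l\le(n-2-\nu)/2$.

Two points reproduce the known limit, $\mu\ge\mu_{FE}=d\sigma/dQ$. Three merging points with $q=t$ already improve on it wherever $\sigma(Q)$ bends upward:

$$\frac1\mu\le\frac{dQ}{d\sigma}+\frac\sigma3\,\frac{d^2Q}{d\sigma^2}. \tag{11}$$

As a direct check, the operator on the right turns $\sigma^2/(\sigma^2+t)$ into $8t^2\sigma/[3(\sigma^2+t)^3]\ge0$.

The gain can be arbitrarily large. If $\rho$ consists of $K$ levels $t_j$ and there are $n\ge2K+2$ exact points, the choice $q=\prod_j(t-t_j)^2$ removes the last term of Eq. (9). Then $1/D=\mu$, however small the free fraction is.

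For example, $\sigma_i=i\sigma_1$ and $q=(t-11\sigma_1^2)^2$ give, for any device and equal errors $\delta$,

$$\frac1\mu\le\frac{-56Q_1+175Q_2-200Q_3+81Q_4+512\,\delta}{18\,\sigma_1}. \tag{12}$$

Consider a device with one level at $t=11\sigma_1^2$ and 5% free holes at $\sigma_4$. Its largest transconductance mobility between $\sigma_1$ and $\sigma_4$ is $0.06\mu$. Even with the least favorable errors, Eq. (12) certifies $0.18\mu$ for $\delta=10^{-3}Q(\sigma_4)$ and $0.68\mu$ for $\delta=10^{-4}Q(\sigma_4)$.

The limit also converges for continuous trap spectra. Put $k=n-1$, $r=\sigma_n^2/\sigma_1^2$ and $B=22r/(r-1)$. *For exact data ($\delta=0$) at any points, and for errors $\delta_i=\delta$ at points equally spaced in $\sigma^2$,*

$$0\le D-\frac1\mu\le8\exp(nr/k^2)\,\frac{Q_t(k\sigma_1)+k^2B^k\delta}{k\sigma_1}. \tag{13}$$

In effect, $n$ exact points probe the device at $n-1$ times the conductance $\sigma_1$, far outside the measured range. When the total trap densities are finite, $Q_t$ is bounded, because $S(\zeta)/\zeta$ is integrable at infinity. The error for exact data in a fixed range is then $O(1/n)$. If a bound on the total trapped charge is known, Eq. (13) brackets $1/\mu$ from both sides.

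To prove Eq. (13), use units with $\sigma_1=1$, write $t=\cot^2\phi$ with $0<\phi<\pi/2$, and choose

$$q(t)=\prod_{j=1}^{k-1}\Big(t-\cot^2\frac{\pi j}{k}\Big)=(1+t)^{k-1}\Phi,\qquad\Phi=\Big(\frac{\sin k\phi}{k\sin\phi}\Big)^2 .$$

From Eq. (10),

$$h\le\frac{\Phi}{1+t}\le\min\Big(\frac1{1+t},\frac1{k^2}\Big)\le\frac{2}{k^2+t},$$

so $\int h\,d\rho\le2Q_t(k)/k^2$.

For $t\ge k^2$ we have $k\phi\le\pi/2$, and hence $\Phi\ge4/\pi^2$. In this range $h\ge(4/\pi^2t)(1+r/t)^{-n}$. Equation (7) then gives $\sum c_i\sigma_i\ge(8/\pi^3k)\exp(-nr/k^2)$.

Finally, $\prod_{j=1}^{k-1}\sin(\pi j/k)=k/2^{k-1}$ implies $|q(-\sigma_i^2)|\le(4r)^k$. For equally spaced $\sigma_i^2$, Eq. (10) gives

$$\sum_i|c_i|\le(4r)^k\Big(\frac{k}{r-1}\Big)^k\frac{2^k}{k!}\le B^k.$$

By Eqs. (8) and (9), $D-1/\mu\le(\int h\,d\rho+2\delta\sum|c_i|)/\sum c_i\sigma_i$. Substituting the three estimates and using $\pi^3/4<8$ proves Eq. (13).

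Pentacene FETs are reported to have exponential band tails [3,7,13], and for these we can determine how precision controls the result. A tail of width $E_0>k_BT$ in a sheet, continued without cutoff, gives $Q_t=A\sigma^\alpha$ with $\alpha=k_BT/E_0$. Write the error as $\delta=Q_t(\sigma_n)\exp(-L)$. Keep $r$ fixed and take $k$ to be the integer part of $L/(2\ln B)$. For large $L$, Eq. (13) shows that $D-1/\mu$ is at most a constant times $L^{\alpha-1}Q_t(\sigma_n)/\sigma_n$.

This order is optimal. *For $L\ge1$ there is a second device whose curve differs from the first by at most $\delta$ on the whole range $0<\sigma\le\sigma_n$, and whose inverse mobility is larger by*

$$\Delta=2^{-\alpha}\sin(\pi\alpha/2)\,L^{\alpha-1}\,\frac{Q_t(\sigma_n)}{\sigma_n}. \tag{14}$$

To construct it, put $Y=L\sigma_n$ and $\tilde Q=Q+\Delta\sigma\exp(-Y/\sigma)$. The added term is at most $\delta$ for $\sigma\le\sigma_n$. We have $\tilde Q=(1/\mu+\Delta)\sigma+F$, where

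$$F=A\sigma^\alpha-\Delta\sigma[1-\exp(-Y/\sigma)].$$

On the imaginary axis, $\sigma=iy$ with $y>0$,

$$\mathrm{Im}\,F=A\sin(\pi\alpha/2)\,y^\alpha-\Delta y[1-\cos(Y/y)].$$

This is non-negative, because $1-\cos u\le\min(2,u^2/2)\le2^\alpha u^{1-\alpha}$. On the positive real axis $\mathrm{Im}\,F=0$. Inside the first quadrant the second term of $F$ has modulus at most $\Delta\min(Y,2|\sigma|)$. So $\mathrm{Im}\,F$ is harmonic, continuous up to the boundary and bounded below, and the minimum principle gives $\mathrm{Im}\,F\ge0$. It follows that $F$ is nondecreasing on the positive axis, starting from zero, and is of type (i) in $\sigma^2$ with $b=0$. Hence $\tilde Q$ has the form (4) and belongs to a device.

We can now return to the pentacene crystal of Ref. [2]. In the gradual channel approximation the saturation current per square is $I=\int\sigma\,d|V_g|$. Since $d\sigma/d|V_g|\le C\mu$, the saturation mobility $\sigma^2/2CI$ cannot exceed $\mu$. The quoted value therefore establishes $\mu\ge0.30$ cm²/Vs.

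The activation energy does not supply the further factor of 250. Consider a sheet with $N_t$ traps of one depth $E_t$ and occupation $f$, with temperature independent parameters. Let $\chi=N_tf(1-f)$. Differentiating $Q/e=N_Sz+N_tf$ with respect to $z$ and to $1/k_BT$ gives

$$\frac{\mu_{FE}}{\mu}=\frac{p_f}{p_f+\chi},\qquad E_a=\frac{E_t\,\chi}{p_f+\chi},\qquad\frac{p_f}{\chi}=\frac{N_S}{N_t}\,\frac{\exp(-E_t/k_BT)}{(1-f)^2}. \tag{15}$$

The ratio $N_S/N_t$ is absent from the estimate of Ref. [2]. Take the charge of that experiment, $Q/e\approx1.9\times10^{12}$ cm⁻² (6.2 nF/cm² [3] at 50 V). Choose $\mu=5$ cm²/Vs, $E_t=0.152$ eV, $N_t=2\times10^{13}$ cm⁻², and $N_S=3.8\times10^{14}$ cm⁻², which is about one state per molecule. At 300 K these give $f\approx0.09$, $\mu_{FE}=0.30$ cm²/Vs and $E_a=0.143$ eV. Both measured numbers are reproduced, yet 5.5% of the holes are free, against the proposed ceiling of 0.4%.

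Equation (14) indicates what a better measurement could achieve. The tail assigned to this device in Ref. [3] has $1/E_0=13$ eV⁻¹, or $\alpha\approx1/3$. For such a tail, a curve accurate to one part in $10^4$ can certify at most about 11 times $\sigma/Q$ unless the geometry or $N_V$ is known independently. A factor of 250 would require hundreds of significant digits.

We report no new measurement and have not reanalyzed raw transfer curves. In particular, we do not show that the mobility of pentacene is below 75 cm²/Vs. Our results assume equilibrium, a laterally uniform channel, a conductance free of contact resistance, nondegenerate free holes of constant mobility, and mean field electrostatics. Bulk trap densities that vary with depth are not covered. Within this standard model, Eq. (4) characterizes all possible charge–conductance curves, and Eq. (8) gives the strongest limit on the free carrier mobility that one such curve can support.

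[1] V. Podzorov, E. Menard, J. A. Rogers and M. E. Gershenson, Phys. Rev. Lett. **95**, 226601 (2005).

[2] V. Y. Butko, X. Chi, D. V. Lang and A. P. Ramirez, Appl. Phys. Lett. **83**, 4773 (2003).

[3] W.-y. So, D. V. Lang, V. Y. Butko, X. Chi, J. C. Lashley and A. P. Ramirez, arXiv:cond-mat/0608687.

[4] G. Horowitz, R. Hajlaoui and P. Delannoy, J. Phys. III **5**, 355 (1995).

[5] H. Xie, H. Alves and A. F. Morpurgo, arXiv:0907.2219.

[6] A. Salleo *et al.*, Phys. Rev. B **70**, 115311 (2004).

[7] W. L. Kalb and B. Batlogg, Phys. Rev. B **81**, 035327 (2010).

[8] M. Grünewald, P. Thomas and D. Würtz, Phys. Status Solidi B **100**, K139 (1980).

[9] R. Sips, J. Chem. Phys. **16**, 490 (1948).

[10] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, Providence, 1977).

[11] R. C. McPhedran, D. R. McKenzie and G. W. Milton, Appl. Phys. A **29**, 19 (1982).

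[12] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012), Chaps. 6 and 7.

[13] D. V. Lang, X. Chi, T. Siegrist, A. M. Sergent and A. P. Ramirez, Phys. Rev. Lett. **93**, 086802 (2004).
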